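\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ht}{H^{\rm tot}}
\newcommand{\Et}{E^{\rm tot}}

\begin{document}

\noindent
{\Large\bf The threshold for relative phase ordering in coupled\\ Bose-Einstein condensates}
\bigskip

\begin{quotation}
Two condensates of hardcore lattice bosons, each on $V=L^d$ sites, are joined by a junction of arbitrary shape with total tunneling amplitude $J$.
We prove that, at half filling in any dimension $d\ge2$, the order parameter of the relative U(1) phase is of exact order $\min(JV,1)$.
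For site-by-site tunneling $\ep$ the threshold for ordering is therefore $\ep\sim L^{-2d}$, and we determine the orders of the number and phase fluctuations on both sides of it.
A single weak bond of strength $t\gg L^{-d}$ already orders the relative phase throughout the system.
Ordering above the threshold is proved at every density where the single system has off-diagonal long-range order.
The converse rests on a new lower bound, of the optimal order $n^2/V$, on the energies in Anderson's tower of states.
\end{quotation}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
The phase of an isolated Bose-Einstein condensate cannot be measured, but the phase difference of two condensates can \cite{Leggett,LeggettSols}.
Tasaki \cite{Tasaki} proved that this difference undergoes spontaneous symmetry breaking (SSB).
He coupled two hardcore Bose-Hubbard models with off-diagonal long-range order (ODLRO) by a tunneling $\ep$ at every site, and showed that the relative order parameter stays positive if one first lets $L\uparrow\infty$ and then $\ep\downarrow0$.
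He also suggested, in a footnote, that in a finite system the ordering should become visible at $\ep\sim L^{-2d}$.

In this paper we determine how much tunneling is needed.
For a junction of any shape the answer depends on the single number $g=JV$, where $J$ is the sum of all tunneling amplitudes.
We show that the order parameter bound of \cite{Tasaki} holds whenever $g\to\infty$.
At half filling we show, with no unproved assumption, that the order parameter is comparable to $\min(g,1)$.
This establishes the scale $L^{-2d}$ in both directions.

Ordering above the threshold follows by refining the variational theory of low-lying states \cite{HL,KHL,KT,Tasaki19}.
That theory bounds excitation energies from above, so it cannot exclude ordering at a much weaker tunneling.
For this one needs a \emph{lower} bound on the cost of moving a particle from one condensate to the other.
We obtain it by combining reflection positivity with sign inequalities of Ginibre type.

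\section{Definition and ODLRO in the uncoupled system}
Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L\ge4$, and let $V=L^d$.
Each site holds at most one boson, with hardcore operators $a_x,a_x^\dagger$ and $n_x=a_x^\dagger a_x$.
The Hamiltonian is
\begin{equation}
H=-\sum_{\{x,y\}}h_{xy},\qquad h_{xy}=a_x^\dagger a_y+a_y^\dagger a_x,
\end{equation}
where the sum runs over unordered pairs of neighbors.
By the Perron-Frobenius theorem the ground state $\Phi_N$ with $N$ particles is unique and has positive coefficients.
It is therefore translation invariant.
We write $E_N$ for its energy.

Limits $L\uparrow\infty$ are taken at a fixed density $\rho=N/V\in(0,1)$.
Put $\bar a=V^{-1}\sum_xa_x$ and $o=(\bar a+\bar a^\dagger)/2$.
We say that there is ODLRO if, for some $\lambda>0$ and all large $L$,
\begin{equation}\label{ODLRO}
\bra{\Phi_N}o^2\ket{\Phi_N}\ge\lambda .
\end{equation}
By \emph{half filling} we mean that $L$ is even and $N=V/2$.
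In this case \eqref{ODLRO} is a theorem for every $d\ge2$ \cite{KLSb,KK}.
As in \cite{KT,Tasaki19,Tasaki}, the symmetry breaking order parameter is
\begin{equation}\label{mstar}
m^*=\lim_{M\uparrow\infty}\liminf_{L\uparrow\infty}\bra{\Phi_N}o^{2M}\ket{\Phi_N}^{1/(2M)} .
\end{equation}
It is known that \eqref{ODLRO} implies $m^*\ge\sqrt{2\lambda}$ \cite{Tasaki19}.

\section{Low-lying states in the uncoupled system}
The states $\Phi_{V/2+n}$ form Anderson's tower \cite{Anderson}.
For $d\ge2$, Koma and Tasaki \cite{KT} proved that $E_{V/2+n}-E_{V/2}\le Cn^2/V$ when $|n|\le C'\sqrt V$.
Aizenman, Lieb, Seiringer, Solovej, and Yngvason \cite{ALSSY} showed that condensation implies the corresponding upper bound on the energy density near $\rho=1/2$.
Our first theorem shows that these bounds have the correct order.

\begin{theorem}\label{t:tower}
For any $d\ge1$, any even $L\ge4$, and any integer $n$ with $|n|\le V/2$,
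\begin{equation}
E_{V/2+n}-E_{V/2}\ge\frac{n^2}{10d^2V}.
\end{equation}
\end{theorem}

In particular the compressibility at half filling is finite: any ground state with chemical potential $\mu$ has $|\rho-\frac12|\le10d^2|\mu|$.
If the model had a nearest neighbor repulsion, a bound of this kind would follow from Gaussian domination \cite{DLS}, with a constant proportional to the repulsion.
That argument gives nothing for the present model, where the hard core is the only interaction.

\section{Coupled Bose-Einstein condensates}
Take two copies of the system, with operators $a_x$ and $b_x$, and let
\begin{equation}
\Ht=H_0-\sum_{x,y\in\Lambda}t_{xy}\bigl(a_x^\dagger b_y+b_y^\dagger a_x\bigr),\qquad H_0=H_{\rm a}+H_{\rm b}.
\end{equation}
The amplitudes $t_{xy}\ge0$ are arbitrary, are not all zero, and may depend on $L$.\footnote{A common phase factor $e^{i\varphi}$ in front of $a_x^\dagger b_y$, as in \cite{Tasaki}, can be absorbed into $b_y$. All statements below then hold with $a_x^\dagger b_y$ replaced by $e^{i\varphi}a_x^\dagger b_y$, so the selected relative phase is $\varphi$.}
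The total particle number is fixed to $2N$.
Let $\Psi$ be the unique ground state, $\Et$ its energy, and $\av{\cdots}$ the expectation in $\Psi$.
Since $\Psi$ is positive, $\av{a_x^\dagger b_y}$ is real and lies in $[0,\frac12]$.
We define
\begin{equation}
J=\sum_{x,y}t_{xy},\qquad g=JV,\qquad q=\frac1J\sum_{x,y}t_{xy}\av{a_x^\dagger b_y}.
\end{equation}
The model of \cite{Tasaki} is the \emph{uniform junction} $t_{xy}=\ep\delta_{xy}$.
There $g=\ep L^{2d}$, and $q=\av{a_x^\dagger b_x}$ is the order parameter studied in that paper.

\begin{theorem}\label{t:order}
Assume \eqref{ODLRO} at some density.
There is $L_0$ such that, for $L\ge L_0$ and every junction,
\begin{equation}\label{qlow}
q\ge\frac{\lambda^4}{18d}\min(g,1).
\end{equation}
If $g\to\infty$ as $L\uparrow\infty$, then $\liminf_{L\uparrow\infty}q\ge(m^*)^2\ge2\lambda$.
\end{theorem}

The uniform junction with fixed $\ep>0$ gives the bound of \cite{Tasaki}.
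The assumption made there, that the density can be selected by a chemical potential, is not needed.

For the converse, let $G_L=V^{-1}\sum_{k\ne0}\{2\sum_{i=1}^d(1-\cos k_i)\}^{-1}$, where $k$ runs over the momenta of the torus.
This quantity is bounded for $d\ge3$ and is $O(\log L)$ for $d=2$.

\begin{theorem}\label{t:converse}
At half filling, for every junction and all $x,y\in\Lambda$,
\begin{gather}
\av{a_x^\dagger b_y}\le40d^2g,\label{qup}\\
\bigl|\av{a_x^\dagger b_y}-q\bigr|\le4\sqrt{G_LJq}.\label{everywhere}
\end{gather}
\end{theorem}

Write $A\asymp B$ if $A/B$ lies between two positive constants, depending only on $d$, for all large $L$.
Theorems~\ref{t:order} and \ref{t:converse} give our main result: \emph{at half filling with $d\ge2$, for every junction,}
\begin{equation}\label{main}
q\asymp\min(JV,1).
\end{equation}
Thus the uniform junction has $\liminf q>0$ if and only if $\liminf\ep L^{2d}>0$.

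The bound \eqref{everywhere} shows that a weak junction orders the whole system, and not only the contact region.
Suppose that the two lattices share just one bond, of strength $t$.
If $t\ll L^{-d}$, all the correlations $\av{a_x^\dagger b_y}$ tend to zero.
If $L^{-d}\ll t\ll1/G_L$, all of them are at least $(m^*)^2-o(1)$, however far $x$ and $y$ are from the bond.
For $d\ge3$ this is also true in the double limit $L\uparrow\infty$, $t\downarrow0$.

A positive $q$ does not by itself make the relative phase sharp.
To examine this we consider the uniform junction and define
\begin{equation}
Q=\frac12\sum_x(a_x^\dagger a_x-b_x^\dagger b_x),\qquad
R_1+iR_2=\frac1V\sum_xa_x^\dagger b_x ,
\end{equation}
with self-adjoint $R_1,R_2$.
The integer $Q$ is the number of transferred particles.
We have $\av{R_1}=q$, and $R_2$ measures the deviation of the phase from its selected value.

\begin{theorem}\label{t:fluct}
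Consider the uniform junction with $0<\ep\le1$, where $\ep$ may depend on $L$.

\noindent{\rm(i)} At any density, $\av{R_2^2}\le\frac32\sqrt{dq/g}$.
If \eqref{ODLRO} holds and $g\to\infty$, then for every $\eta>0$ the probability of $R_1\le(m^*)^2-\eta$ in the state $\Psi$ tends to zero.

\noindent{\rm(ii)} At half filling with $d\ge2$,
\begin{equation}
\av{Q^2}\asymp\min(g^2,g^{1/2}),\qquad\av{R_2^2}\asymp\min(1,g^{-1/2}).
\end{equation}
\end{theorem}

At half filling, then, the relative phase becomes sharp exactly when $\ep L^{2d}\to\infty$.
The uncertainty relation $\av{Q^2}\av{R_2^2}\ge q^2/4$ is saturated up to a constant for all $0<\ep\le1$.

\section{Proof}
We use the Pauli operators defined by $a_x^\dagger=(X_x+iY_x)/2$ and $Z_x=2n_x-1$, so that $h_{xy}=(X_xX_y+Y_xY_y)/2$.
We first state two ingredients, which are proved in the Appendix, and then deduce the theorems.

To cover the single and the coupled systems together, consider any connected graph with $\cV$ sites and Hamiltonian $H_\gamma=-\sum_{\{x,y\}}\gamma_{xy}h_{xy}$, where $\gamma_{xy}>0$ on edges and $\gamma_{xy}=0$ otherwise.
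Let $E^\gamma_N$ and $\av{\cdots}_N$ be the energy of, and the expectation in, its $N$-particle ground state.

\begin{lemma}\label{l:sign}
Let $u,w,x,y$ denote distinct sites.

\noindent{\rm(a)} $E^\gamma_{N+n}+E^\gamma_{N-n}\ge2E^\gamma_N$.

\noindent{\rm(b)} If $2N\ge\cV$, then $\av{Z_xh_{wy}}_N\ge0$.

\noindent{\rm(c)} If $2N=\cV$, then $\av{Z_uZ_xh_{wy}}_N\le0$.
\end{lemma}

Part (a) is known. It was proved by Wei \cite{Wei} with stable polynomials, and that paper reports an independent proof by Jiang.
The particle-hole transformation $\prod_xX_x$ gives $E^\gamma_N=E^\gamma_{\cV-N}$.
Hence, for even $\cV$, part (a) shows that $E^\gamma_{\cV/2}$ is the lowest energy among all particle numbers.

Now let $L$ be even, and let $H_\gamma$ be either $H$ or the $\Ht$ of the uniform junction with $\ep\le1$.
Each site has $z$ neighbors, with $z=2d$ or $z=2d+1$ respectively.
Let $\tau_x=-1$ on the lattice b, and $\tau_x=1$ otherwise.
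Let $e$ be the unit vector in the first coordinate direction.
For $y=x\pm e$, in the same lattice as $x$, define
\begin{equation}\label{T}
T_{xy}=Z_x\Bigl(1+\sum_{w\ne y}\gamma_{wx}h_{wy}\Bigr),\qquad
T_x=T_{x,x+e}+T_{x,x-e},\qquad T=\sum_x\tau_xT_x .
\end{equation}

\begin{proposition}\label{p:T}
For all real $s$, on the space containing all particle numbers,
\begin{equation}\label{Tbound}
H_\gamma-sT\ge E^\gamma_{\cV/2}-10z^2\cV s^2 .
\end{equation}
\end{proposition}

The point of this choice of $T$ is as follows.
It consists of a chemical potential term and three-site terms.
The three-site terms make it possible to prove \eqref{Tbound}, while Lemma~\ref{l:sign} shows that they can only reinforce the chemical potential term.

\subsection{The tower: proof of Theorem~\ref{t:tower}}
By particle-hole symmetry we may take $n\ge0$.
Lemma~\ref{l:sign}(b) gives $\av{T}_{V/2+n}\ge2\av{\sum_xZ_x}_{V/2+n}=4n$.
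Taking the expectation of \eqref{Tbound} in $\Phi_{V/2+n}$, we get for $s\ge0$
\begin{equation}
E_{V/2+n}-E_{V/2}\ge4ns-40d^2Vs^2 .
\end{equation}
The choice $s=n/(20d^2V)$ proves the theorem.

\subsection{Ordering: proof of Theorem~\ref{t:order}}
We follow the variational strategy of \cite{HL,KHL}, keeping errors of order $1/V$.
Let $\Omega=\Phi_N\otimes\Phi_N$, and set
\begin{equation}
\delta=\av{H_0}-2E_N,\qquad r=\frac{2E_N-\Et}{2J}=q-\frac{\delta}{2J}.
\end{equation}
By Lemma~\ref{l:sign}(a), $H_0\ge2E_N$ on the space with $2N$ particles.
The trial state $\Omega$ shows that $\Et\le2E_N$.
Hence
\begin{equation}\label{rq}
0\le r\le q,\qquad0\le\delta\le2Jq .
\end{equation}
We shall prove both assertions with $r$ in place of $q$.

Let $W=(\bar a^\dagger\bar b+\bar b^\dagger\bar a)/2$, and let $A$ be any of $W,R_1,R_2$.
Then $\|A\|\le1$, and $A$ is a sum of two-site terms such that the norms of those acting on a given site add up to at most $1/(2V)$.
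For a two-site operator $B$, the commutator $[B,A]$ is thus a sum of terms on at most three sites with total norm at most $2\|B\|/V$.
It follows that $\|[A,[B,A]]\|\le6\|B\|/V^2$.
If $H'$ is $H_0$, or the $\Ht$ of the uniform junction with $\ep\le1$, we obtain $\|[A,[H',A]]\|\le18d/V$.

By the Leibniz rule, $[A^i,[H',A^j]]$ is a sum of $ij$ copies of $[A,[H',A]]$ multiplied by powers of $A$.
So if $\phi$ is a normalized state with $H'\phi=E\phi$, and $f(A)=\sum_jf_jA^j$ is a real polynomial, then
\begin{equation}\label{dc}
\bra\phi f(A)(H'-E)f(A)\ket\phi=\frac12\bra\phi[f(A),[H',f(A)]]\ket\phi\le\frac{9d}V\Bigl(\sum_jj|f_j|\Bigr)^2 .
\end{equation}

We next estimate the moments $\mu_j=\bra\Omega W^j\ket\Omega$.
Only products with equally many $\bar a$ and $\bar a^\dagger$ have nonzero expectation in $\Phi_N$, and $\|[\bar a,\bar a^\dagger]\|\le1/V$.
Put $\pi_M=\bra{\Phi_N}(\bar a^\dagger\bar a)^M\ket{\Phi_N}$ and $c_M=4^{-M}\binom{2M}M\le1$.
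For fixed $M$ we find
\begin{equation}
\mu_{2M}=c_M\pi_M^2+O(1/V),\qquad\bra{\Phi_N}o^{2M}\ket{\Phi_N}=c_M\pi_M+O(1/V).
\end{equation}
In particular $\mu_2\ge2\lambda^2-O(1/V)\ge\lambda^2$ for large $L$, and $\mu_{2M}\ge\mu_2^M$ stays away from zero.
Comparison with \eqref{mstar} gives
\begin{equation}\label{moments}
\lim_{M\uparrow\infty}\liminf_{L\uparrow\infty}\mu_{2M}^{1/(2M)}\ge(m^*)^2 .
\end{equation}

Our trial state is
\begin{equation}
\Xi=\cos\alpha\,\frac{W^{M-1}\Omega}{\sqrt{\mu_{2M-2}}}+\sin\alpha\,\frac{W^M\Omega}{\sqrt{\mu_{2M}}} .
\end{equation}
The two normalized vectors here have opposite parity $(-1)^Q$.
This parity is conserved by $H_0$ and reversed by $W$.
Therefore $\Xi$ is normalized, its $H_0$-energy has no cross term, and $\bra\Xi W\ket\Xi=\sin2\alpha\sqrt{\mu_{2M}/\mu_{2M-2}}$.

The state $\Xi$ is invariant under translations of each lattice \emph{separately}.
Hence $\bra\Xi(a_x^\dagger b_y+b_y^\dagger a_x)\ket\Xi=2\bra\Xi W\ket\Xi$ for all $x,y$, and the shape of the junction drops out.
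From $\Et\le\bra\Xi\Ht\ket\Xi$ and \eqref{dc} we conclude that
\begin{equation}\label{var}
r\ge\sin2\alpha\sqrt{\frac{\mu_{2M}}{\mu_{2M-2}}}
-\frac{9d}{2g}\Bigl\{\frac{(M-1)^2\cos^2\alpha}{\mu_{2M-2}}+\frac{M^2\sin^2\alpha}{\mu_{2M}}\Bigr\}.
\end{equation}

Take $M=1$ and $\sin\alpha=\mu_2^{3/2}\min(g,1)/(9d)$, with $0<\alpha<\pi/4$.
The first term is at least $\sqrt{\mu_2}\sin\alpha$, and the subtracted term is at most half of that.
Thus $r\ge\mu_2^2\min(g,1)/(18d)$, which proves \eqref{qlow}.

If $g\to\infty$, take $\alpha=\pi/4$ and fix $M$.
The subtracted term vanishes as $L\uparrow\infty$, and H\"older's inequality bounds the first term from below by $\mu_{2M}^{1/(2M)}$.
Letting $M\uparrow\infty$ and using \eqref{moments}, we obtain
\begin{equation}\label{rlim}
\liminf_{L\uparrow\infty}r\ge(m^*)^2 .
\end{equation}

\subsection{The converse: proof of Theorem~\ref{t:converse}}
The two lattices hold $V/2\pm Q$ particles.
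Theorem~\ref{t:tower} therefore gives $H_0-2E_{V/2}\ge Q^2/(5d^2V)$, and \eqref{rq} yields
\begin{equation}\label{Q1}
\av{Q^2}\le10d^2gq .
\end{equation}
Write $\Psi=\Psi_0+\Psi_1$, where $\Psi_0$ is the component with $Q=0$.
Then $\|\Psi_1\|^2\le\av{Q^2}$.
The operator $a_x^\dagger b_y$ has norm one and changes $Q$, so
\begin{equation}
\av{a_x^\dagger b_y}=\bra{\Psi_1}a_x^\dagger b_y\ket\Psi+\bra{\Psi_0}a_x^\dagger b_y\ket{\Psi_1}\le2\sqrt{10d^2gq}.
\end{equation}
Averaging over the junction gives $q\le40d^2g$.
Substituting this back proves \eqref{qup}.

For \eqref{everywhere} we use Gaussian domination \cite{DLS,KLSb}, in the zero temperature limit of \cite[Lemma~1]{ALSSY}.
It states that, for even $L$, any real function $u$ on $\Lambda$, and $S=X$ or $Y$,
\begin{equation}
H-\frac12\sum_{\{x,y\}}(S_x-S_y)(u_x-u_y)+\frac14\sum_{\{x,y\}}(u_x-u_y)^2\ge E_{V/2}
\end{equation}
on the space containing all particle numbers.
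Let $\bar S=V^{-1}\sum_xS_x$, and choose $u$ so that $-\Delta u=2s(\mathbf 1_{\{x\}}-1/V)$, where $\Delta$ is the lattice Laplacian.
The inequality becomes $H-s(S_x-\bar S)\ge E_{V/2}-G_Ls^2$.

Let $B$ be a self-adjoint operator on the lattice b with $\|B\|\le1$.
By diagonalizing $B$ we get $H_{\rm a}-s(S^{\rm a}_x-\bar S^{\rm a})B\ge E_{V/2}-G_Ls^2$.
Optimizing over $s$ gives
\begin{equation}\label{GD}
|\av{(S^{\rm a}_x-\bar S^{\rm a})B}|\le2\sqrt{G_L\delta_{\rm a}},\qquad\delta_{\rm a}=\av{H_{\rm a}}-E_{V/2}.
\end{equation}
The same holds with a and b exchanged, and $\delta_{\rm a}+\delta_{\rm b}=\delta$.
Now
\begin{equation}
\av{a_x^\dagger b_y}-\av W=\frac14\sum_{S=X,Y}\bigl\langle(S^{\rm a}_x-\bar S^{\rm a})S^{\rm b}_y+\bar S^{\rm a}(S^{\rm b}_y-\bar S^{\rm b})\bigr\rangle .
\end{equation}
By \eqref{GD} and \eqref{rq}, its modulus is at most $\sqrt{2G_L\delta}\le2\sqrt{G_LJq}$.
Averaging over the junction gives the same bound for $|q-\av W|$, and \eqref{everywhere} follows.

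\subsection{Fluctuations: proof of Theorem~\ref{t:fluct}}
Here $\Ht=H_0-2JR_1$, and
\begin{equation}
[Q,R_1]=iR_2,\qquad[Q,R_2]=-iR_1,\qquad[\Ht,Q]=2iJR_2 .
\end{equation}
Consequently $\av{R_2}=0$, and
\begin{equation}\label{fsum}
\av{Q(\Ht-\Et)Q}=\tfrac12\av{[Q,[\Ht,Q]]}=Jq .
\end{equation}

(i) We use a standard sum rule argument \cite{KLSa,PS}.
Let $\Psi_j$, $j\ge1$, now denote the excited eigenstates with $2N$ particles, and let $\omega_j>0$ be their excitation energies.
Put $\nu_j=|\bra{\Psi_j}R_2\ket\Psi|^2=\omega_j^2|\bra{\Psi_j}Q\ket\Psi|^2/(2J)^2$.
Then \eqref{fsum} gives $\sum_j\nu_j/\omega_j=q/(4J)$, while \eqref{dc} gives $\sum_j\nu_j\omega_j\le9d/V$.
By the Schwarz inequality, $\av{R_2^2}=\sum_j\nu_j\le\frac32\sqrt{dq/g}$.

Next, $\Ht-\Et\ge2J(r-R_1)$ on the space with $2N$ particles.
So \eqref{dc} implies $\av{f(R_1)^2(r-R_1)}\le C_f/g$ for every real polynomial $f$.
If $g\to\infty$, uniform approximation on $[-1,1]$ shows that
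\begin{equation}
\limsup_{L\uparrow\infty}\av{F(R_1)^2(r-R_1)}\le0
\end{equation}
for every real continuous $F$.
Choose $F$ equal to $1$ below $(m^*)^2-\eta$ and equal to $0$ above $(m^*)^2-\eta/2$.
By \eqref{rlim}, $F(R_1)^2(r-R_1)\ge\frac\eta4F(R_1)^2$ for large $L$.
Hence $\av{F(R_1)^2}\to0$, as claimed.

(ii) The bound \eqref{Q1} is too weak for large $g$, so we apply Proposition~\ref{p:T} to the coupled system.
There $10z^2\cV\le180d^2V$.
Optimizing over $s$, we find for any normalized $\phi$ that
\begin{equation}
\bra\phi T\ket\phi^2\le720d^2V\bra\phi(\Ht-\Et)\ket\phi .
\end{equation}
In particular $\av T=0$.
Take $\phi\propto(1+\xi Q)\Psi$ and let the real number $\xi$ tend to zero.
With \eqref{fsum}, this gives
\begin{equation}\label{QT}
(\operatorname{Re}\av{QT})^2\le180d^2gq .
\end{equation}

The one-site terms of $T$ add up to $8Q$.
Every other term is a positive multiple of $\tau_xZ_xh_{wy}$, with $y$ in the same lattice as $x$.
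Since $\Psi$ is half filled, $\tau_xQ\Psi=-\frac12\sum_uZ_u\Psi$, where $u$ runs over the lattice that does \emph{not} contain $x$.
Thus
\begin{equation}
\operatorname{Re}\av{Q\,\tau_xZ_xh_{wy}}=-\frac12\sum_u\operatorname{Re}\av{Z_uZ_xh_{wy}}\ge0 .
\end{equation}
Indeed, for $u\ne w$ we can use Lemma~\ref{l:sign}(c).
For $u=w$ the operator $Z_wZ_xh_{wy}$ is anti-Hermitian and contributes nothing.
Therefore $\operatorname{Re}\av{QT}\ge8\av{Q^2}$, and \eqref{QT} gives
\begin{equation}\label{Q2}
\av{Q^2}\le2d\sqrt{gq}.
\end{equation}

In view of \eqref{main}, the estimates \eqref{Q1}, \eqref{Q2}, and part (i) give both upper bounds in (ii).
The product of these upper bounds is of order $\min(g^2,1)\asymp q^2$.
Both lower bounds therefore follow from the uncertainty relation $\av{Q^2}\av{R_2^2}\ge\frac14|\av{[Q,R_2]}|^2=q^2/4$.

\section{Discussion}
A Josephson junction is commonly modeled by a quantum pendulum, whose two energy scales are the charging energy and the tunneling energy \cite{Leggett}.
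Theorem~\ref{t:tower}, together with \cite{KT}, shows that the charging energy of the half-filled lattice model is of exact order $1/V$.
The laws in \eqref{main} and Theorem~\ref{t:fluct}(ii) are those of the pendulum with this charging energy, and here they are derived from the microscopic Hamiltonian.
Another consequence concerns the mean excitation energy of the state $Q\Psi$.
By \eqref{fsum} it equals $Jq/\av{Q^2}$, which is $\asymp\sqrt\ep$ for $L^{-2d}\le\ep\le1$.
This is the expected scaling of the Josephson plasma frequency.

Some questions remain open here.
Our converse uses half filling in an essential way, and at other densities we prove only the sufficiency of the tunneling.
We determine the crossover at $g\sim1$ up to constants, but not the crossover function itself.
We also do not address the conjecture in \cite{Tasaki} that identifies the limiting ground state.

\appendix
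\section{Proofs of the two ingredients}

\subsection{Sign inequalities: Lemma~\ref{l:sign}}
The positivity used here is a form of the duplicated variable method of Ginibre \cite{Ginibre}, which was developed for the quantum XY model in \cite{Gallavotti,BLU}.
We organize it by pairings, as in random loop representations \cite{Ueltschi}.

Let $p_{xy}=(1-Z_xZ_y)/2$, the projection onto $n_x+n_y=1$.
Partition the sites into singletons and pairs.
Assign one of $1,X,Z$ to each singleton, using $Z$ at most once, and assign $h$ or $p$ to each pair.
We call the product of these operators a \emph{diagram}.
For $j=0,1$, let $\mathcal K_j$ be the closed cone of nonnegative combinations of diagrams with $j$ singletons $Z$.
We claim that
\begin{equation}\label{cone}
D\in\mathcal K_j\quad\Longrightarrow\quad e^{-tH_\gamma}De^{-tH_\gamma}\in\mathcal K_j\quad\text{for all }t\ge0 .
\end{equation}
By Taylor expansion, it suffices to show that the anticommutator with any $h_{xy}$ maps diagrams in $\mathcal K_j$ into $\mathcal K_j$.

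Say that $1,Z$ are of diagonal type and $X,Y$ of off-diagonal type.
Define $(1,1)=(X,X)=(Y,Y)=1$, $(Z,Z)=-1$, and $(\alpha,\beta)=0$ for $\alpha\ne\beta$.
Then $2p_{xy}$ and $2h_{xy}$ equal $\sum_\alpha(\alpha,\alpha)\alpha_x\alpha_y$, summed over the diagonal and the off-diagonal type respectively.
In particular each site of a diagram has a definite type.
Multiplying Pauli matrices, one finds
\begin{equation}
\{h_{xy},\alpha_x\beta_y\}=
\begin{cases}
\beta_x\alpha_y&\text{if the types differ,}\\
2(\alpha,\beta)\,h_{xy}&\text{if both are diagonal,}\\
2(\alpha,\beta)\,p_{xy}&\text{if both are off-diagonal.}
\end{cases}
\end{equation}
If $x$ and $y$ have different types in a diagram, the anticommutator simply interchanges the two sites.
Otherwise they become a pair of the opposite type, and there are four cases.
\begin{itemize}
\item If they were already paired with each other, we get a factor $2$.
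\item If they were paired with $u$ and $v$, then $u,v$ become a pair of the original type.
\item If one was a singleton and the other was paired with $v$, the singleton moves to $v$.
\item If both were singletons, we get the factor $2(\alpha,\beta)$. This is $2$ or $0$, because two singletons $Z$ never occur.
\end{itemize}
In each case the result is zero or a positive multiple of a diagram with the same $j$.
This proves \eqref{cone}.

(a) Let $\ket{\chi_N}$ be the sum of all $N$-particle configurations, and let $F_N(t)=\bra{\chi_N}e^{-tH_\gamma}\ket{\chi_N}$.
Consider a diagram $D\in\mathcal K_0$ with $k$ pairs, $l$ singletons $1$, and $m$ singletons $X$.
Counting configurations gives
\begin{equation}
\bra{\chi_{N+n}}D\ket{\chi_{N-n}}=2^k\binom{m}{m/2+n}\binom{l}{N-k-m/2},
\end{equation}
which is understood to be zero for odd $m$.
This is largest at $n=0$.
Apply \eqref{cone} to $\prod_x(1+X_x)=\sum_{M,M'}\ket{\chi_M}\bra{\chi_{M'}}\in\mathcal K_0$.
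We obtain $F_{N+n}(t)F_{N-n}(t)\le F_N(t)^2$.
Since $\chi_N$ overlaps the positive ground state, $-t^{-1}\log F_N(t)\to E^\gamma_N$ as $t\uparrow\infty$, and (a) follows.

(b) Let $P_N$ project onto $N$ particles, and let $D\in\mathcal K_1$ be a diagram.
If $D$ contains an $X$ or an $h$, then $\Tr P_ND=0$.
Otherwise, let it have $k$ pairs and $l=\cV-2k$ singletons.
Then
\begin{equation}
\Tr P_ND=2^k\binom l{N-k}\frac{2N-\cV}{l}\ge0 .
\end{equation}
Since $Z_xh_{wy}\in\mathcal K_1$, \eqref{cone} gives $\Tr[P_Ne^{-2tH_\gamma}Z_xh_{wy}]\ge0$.
Dividing by $\Tr[P_Ne^{-2tH_\gamma}]$ and letting $t\uparrow\infty$ proves (b).

(c) Pair up all the sites in any way, and let $D$ be the product of the corresponding $p$'s.
This projection has its range in the half-filled space, and $\av D_{\cV/2}>0$.
Letting $t\uparrow\infty$ in \eqref{cone}, after normalization, shows that the projection onto the half-filled ground state belongs to $\mathcal K_0$.
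Now expand a diagram in $\mathcal K_0$ in products of Pauli operators.
The operator $Z$ arises only from the terms $-ZZ/2$ in the $p$'s, and all other terms have positive coefficients.
A product with exactly two $Z$'s thus has a nonpositive coefficient.
Applying this to $Z_uZ_xX_wX_y$ and $Z_uZ_xY_wY_y$ proves (c).

\subsection{The operator inequality: Proposition~\ref{p:T}}
We may assume $s\ne0$.
For $\sigma:\mathbb Z/L\mathbb Z\to\{\pm1\}$, let $\cE(\sigma)$ be the lowest eigenvalue, among all particle numbers, of
\begin{equation}
H^\sigma=H_\gamma-s\sum_x\sigma(x_1)\tau_xT_x .
\end{equation}
We need a lower bound for $\sigma\equiv1$.
We first treat the alternating $\sigma$, for which the perturbation is a commutator.
We then compare the two cases by repeated reflections, in the spirit of the chessboard estimate \cite{FILS}.

\paragraph{Alternating signs.}
Let $j_{xy}=a_x^\dagger a_y-a_y^\dagger a_x$, where $a_x$ now denotes the annihilation operator at any site of the graph.
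From $[a_x^\dagger,a_x]=Z_x$ we get
\begin{equation}
[h_{xy},j_{xy}]=Z_y-Z_x,\qquad[h_{wx},j_{xy}]=-Z_xh_{wy}\quad(w\ne x,y).
\end{equation}
Hence $[H_\gamma,j_{xy}]=T_{xy}-T_{yx}$ for $y=x\pm e$.
If $\sigma$ alternates, the anti-Hermitian operator $\Gamma=\sum_x\sigma(x_1)\tau_xj_{x,x+e}$ therefore satisfies
\begin{equation}
[H_\gamma,\Gamma]=\sum_x\sigma(x_1)\tau_xT_x .
\end{equation}
The right-hand side consists of $2z\cV$ terms of norm at most one, each acting on at most three sites.
Each of them fails to commute with at most six terms of $\Gamma$, and $\|j_{xy}\|=1$.
Thus $\|[\Gamma,[\Gamma,H_\gamma]]\|\le24z\cV$.
By Taylor's formula, $H^\sigma$ differs from $e^{s\Gamma}H_\gamma e^{-s\Gamma}$ by at most $12z\cV s^2$ in norm.
Since $e^{s\Gamma}$ is unitary,
\begin{equation}\label{alt}
\cE(\sigma)\ge E^\gamma_{\cV/2}-12z\cV s^2\qquad\text{for alternating }\sigma .
\end{equation}

\paragraph{One reflection.}
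Cut the system between $x_1=k$ and $k+1$, and between $x_1=k+L/2$ and $k+L/2+1$.
Let $x\mapsto\bar x$ be the reflection that exchanges the resulting left and right halves. It preserves $\tau_x$.
Let $\Theta$ be the antiunitary map from the left to the right Hilbert space such that $\theta A=\Theta A\Theta^{-1}$ satisfies
\begin{equation}
\theta X_x=X_{\bar x},\qquad\theta Y_x=Y_{\bar x},\qquad\theta Z_x=-Z_{\bar x}.
\end{equation}
On each site this is complex conjugation followed by $X$.

Write $\inf$ for the lowest eigenvalue.
For self-adjoint operators $A,A',C_i,C_i'$ on the left half, we have the inequality of Kennedy, Lieb, and Shastry \cite{KLSa}:
\begin{equation}\label{KLS}
\begin{split}
2\inf\Bigl(A+\theta A'-\sum_iC_i\,\theta C_i'\Bigr)\ge{}&\inf\Bigl(A+\theta A-\sum_iC_i\,\theta C_i\Bigr)\\
&+\inf\Bigl(A'+\theta A'-\sum_iC_i'\,\theta C_i'\Bigr).
\end{split}
\end{equation}
To see this, write a ground state of the first operator in Schmidt form as $\sum_mc_mu_m\otimes\Theta v_m$, with $c_m\ge0$.
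The expectation of $C\,\theta C'$ is $\sum_{m,n}c_mc_n\bra{u_m}C\ket{u_n}\overline{\bra{v_m}C'\ket{v_n}}$.
Bound each product by half the sum of the squared moduli.
Then use $\sum_mc_mu_m\otimes\Theta u_m$ and $\sum_mc_mv_m\otimes\Theta v_m$ as trial states for the other two operators.

Let $\partial$ be the set of the $2\cV/L$ left sites adjacent to the right half.
Since $L\ge4$, each $x\in\partial$ has exactly one neighbor there, namely $\bar x$.
The part of $\tau_xT_x$ that involves $\bar x$ consists of $z$ terms $Z_xh_{w\bar x}$, with coefficients of modulus at most one and with $w$ on the left.
It can thus be written as $\frac12\sum_{S=X,Y}B^S_x\,\theta S_x$, where $B_x^S$ is a self-adjoint operator on the left with $\|B^S_x\|\le z$.
By reflection symmetry, the corresponding part of $\tau_{\bar x}T_{\bar x}$ is $-\frac12\sum_SS_x\,\theta B^S_x$.
Apart from the hopping terms $h_{x\bar x}$, no other terms involve both halves.

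Let $A(\sigma)$ be the sum of the terms of $H^\sigma$ that lie in the left half.
Put $\sigma'(x_1)=-\sigma(\bar x_1)$ and $C^S_x(\sigma)=S_x+s\sigma(x_1)B^S_x$.
Because $\theta$ reverses $Z$, the terms in the right half add up to $\theta A(\sigma')$.
Therefore
\begin{equation}\label{split}
\begin{split}
H^\sigma={}&A(\sigma)+\theta A(\sigma')-\frac12\sum_{x\in\partial}\sum_SC^S_x(\sigma)\,\theta C^S_x(\sigma')\\
&+\frac{s^2}2\sum_{x\in\partial}\sum_S\sigma(x_1)\sigma'(x_1)B^S_x\,\theta B^S_x .
\end{split}
\end{equation}
The last line has norm at most $2z^2\cV s^2/L$.

Let $\sigma_-$ and $\sigma_+$ be the sign functions that are odd under the reflection and agree with $\sigma$ on the left and on the right, respectively.
They satisfy $\sigma_\pm'=\sigma_\pm$, and $\sigma_+=\sigma'$ on the left.
Using \eqref{split} for $\sigma$ and for $\sigma_\pm$, together with \eqref{KLS}, we get
\begin{equation}\label{onestep}
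\cE(\sigma)\ge\tfrac12\{\cE(\sigma_-)+\cE(\sigma_+)\}-4z^2\cV s^2/L .
\end{equation}

\paragraph{Iteration.}
Let $b(\sigma)$ be the number of $k$ with $\sigma(k)=\sigma(k+1)$.
Fix $K>4z^2\cV s^2/L$, and let $\sigma$ minimize $\cE(\sigma)+Kb(\sigma)$.
Suppose that $\sigma(k)=\sigma(k+1)$ for some $k$, and cut there.
Both $\sigma_\pm$ change sign across both cuts, so $b(\sigma_-)+b(\sigma_+)\le2b(\sigma)-2$.
By \eqref{onestep}, one of $\sigma_\pm$ would then have a strictly smaller value of $\cE+Kb$, a contradiction.

The minimizer therefore alternates.
Since $b=L$ for $\sigma\equiv1$, the bound \eqref{alt} gives $\cE(1)+KL\ge E^\gamma_{\cV/2}-12z\cV s^2$.
Letting $K\downarrow4z^2\cV s^2/L$ and using $z\ge2$, we arrive at
\begin{equation}
\cE(1)\ge E^\gamma_{\cV/2}-(4z^2+12z)\cV s^2\ge E^\gamma_{\cV/2}-10z^2\cV s^2 ,
\end{equation}
which is \eqref{Tbound}.

\end{document}
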